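\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{\mathbf P}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\OO{\mathcal O}
\def\cM{\mathcal M}
\def\cL{\mathcal L}
\def\cX{\mathcal X}
\def\ph{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Interpolation at arbitrary points]{Interpolation at arbitrary points and multijet transversality on the general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interpolation theorem says at how many general points a general curve in $\PP^r$ can be moved independently. We prove that, up to an absolute constant factor, the answer is the same for arbitrary points. If $C$ is a general curve of genus $g$, we show that $H^1(C,N_f(-D))=0$ for every nondegenerate map $f:C\to\PP^r$ and every effective divisor $D$ of degree at most $g/(4r-4)$. For $r\le\sqrt g$ this bound is optimal up to an absolute constant. We deduce a multijet transversality theorem for curves with general moduli: in this range every algebraic condition at unassigned points, linear or not, has the expected codimension.
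\end{abstract}

\maketitle

Let $C$ be a smooth complex projective curve of genus $g\ge2$ and let $f:C\to\PP^r$, $r\ge2$, be a nondegenerate morphism of degree $d$, with normal sheaf $N_f:=f^*T_{\PP^r}/T_C$. When $C$ is general, such maps exist exactly when $\rho(g,r,d):=g-(r+1)(g-d+r)\ge0$, and the Gieseker--Petri theorem implies that $H^1(C,N_f)=0$ (see \cite{ACGH}). A general such pair $(C,f)$ is called a general Brill--Noether curve. For an effective divisor $D$ of degree $e$, the stronger vanishing
\begin{equation}\label{van}
H^1\bigl(C,N_f(-D)\bigr)=0
\end{equation}
says that deformations of $(C,f)$ move $D$ in all normal directions. By Riemann--Roch it forces
$$e\le e_{\max}:=\frac{(r+1)d-(r-3)(g-1)}{r-1}.$$
Larson and Vogt \cite{LV} proved the converse, with five exceptions, when $C$, $f$ and $D$ are all general.

Many questions of projective geometry concern points that cannot be chosen, such as the points where $C$ meets a multisecant curve, or those where a special map $f$ becomes singular. To treat them one has to know how far (\ref{van}) holds for \emph{all} $D$ and \emph{all} $f$. It is elementary that it holds if $f^*\OO(1)(-D)$ is nonspecial, or if $D$ imposes independent conditions on hyperplanes. For general $f$, Larson's theorems \cite{La} cover divisors lying on a quadric in $\PP^3$ or on a hyperplane in $\PP^4$, and the stability of the normal bundle of space curves \cite{CLV} covers all $D$ of degree at most $2d-g$ when $r=3$, in each case with finitely many exceptions. Stability cannot help in general, since for special series with $r\ge6$ and $g\gg r$ the slope of $N_f$ is less than $2g-2$. We know of no result for arbitrary $f$ in which $e$ grows with the genus. Our main theorem solves this problem up to a constant factor.

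\begin{theorem}\label{main}
Let $C$ be a general curve of genus $g$. Then $H^1(C,N_f(-D))=0$ for every nondegenerate morphism $f:C\to\PP^r$ and every effective divisor $D$ whose degree $e$ satisfies
\begin{equation}\label{range}
e\le\max\Bigl\{\frac{g}{4(r-1)}+\frac52,\ \sqrt{\frac g{18}}\Bigr\}.
\end{equation}
\end{theorem}

The degree of $f$ is arbitrary, $f$ need not be an immersion or birational, and $D$ need not be reduced. In the opposite direction we have:

\begin{proposition}\label{sharp}
Let $C$ be any smooth curve of genus $g$ and $D$ an effective divisor of even degree $e\ge2r+2$ such that $(r-1)e\ge2g+r(r+1)$. Then (\ref{van}) fails for some nondegenerate $f:C\to\PP^r$.
\end{proposition}

Thus the first bound in (\ref{range}) has the right order for $r\le\sqrt g$, and for fixed $r$ it is asymptotically within a factor $8$ of the truth. Taking $r$ close to $\sqrt{2g}$ shows that the second is asymptotically within a factor $12$ of the best bound independent of $r$. We have not determined the exact constants. For general maps we reach a fixed proportion of the interpolation number, uniformly in $g$, $r$ and $d$:

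\begin{corollary}\label{interp}
For a general Brill--Noether curve in $\PP^r$ with $r\ge3$, the vanishing (\ref{van}) holds for every effective divisor $D$ of degree at most $e_{\max}/20$.
\end{corollary}

Our application is an algebraic counterpart of the multijet transversality theorem for $C^\infty$ maps \cite{Ma}. Fix a scheme $Z=\bigsqcup_i\operatorname{Spec}\CC[z]/(z^{e_i})$ of length $e$. The closed embeddings $\iota:Z\to C$ form a smooth variety $\Emb(Z,C)$ of dimension $e$, and the \emph{multijet} of $f$ is the map
$$j_f:\Emb(Z,C)\longrightarrow\Mor(Z,\PP^r),\qquad\iota\mapsto f\circ\iota.$$
A condition of incidence, contact or singularity at unassigned points is a subvariety $W$ of the target. We write $\Sigma_W(C)$ for the scheme of pairs $(f,\iota)$ with $f$ nondegenerate of degree $d$ and $f\circ\iota\in W$.

\begin{theorem}\label{thom}
Assume (\ref{range}) and let $W\subset\Mor(Z,\PP^r)$ be any irreducible locally closed subvariety. Set $\mu:=e-\operatorname{codim}W$.
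\begin{enumerate}
\item For general $C$, the scheme $\Sigma_W(C)$ is empty or of pure dimension $\rho(g,r,d)+r(r+2)+\mu$. It is smooth if $W$ is smooth.
\item For a general Brill--Noether curve, $j_f^{-1}(W)$ is empty or of pure dimension $\mu$. If $W$ is smooth, then $j_f$ is transverse to $W$.
\item If $W$ is invariant under $PGL_{r+1}$ and $C$ is general, the base point free series $\mathfrak g^r_d$ with $j_f^{-1}(W)\ne\emptyset$ form a family of dimension at most $\rho(g,r,d)+\mu$.
\end{enumerate}
\end{theorem}

When $W$ expresses a linear dependence, the dimension estimates are due to Farkas \cite{F2} and need no bound on $e$. For such conditions Cela and Lian \cite{CL} have settled existence and raised the question of smoothness. In enumerative work on nonlinear conditions, genericity of the curve is commonly taken as a hypothesis (see for instance \cite{Wa}). For arbitrary $W$ some bound on $e$ is necessary: if $Z$ is reduced and $e>e_{\max}$, all the multijets lie in one proper subvariety. Here is a sample nonlinear case.

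\begin{corollary}\label{rat}
Let $C$ be general and assume (\ref{range}). The base point free series $\mathfrak g^r_d$ that map some $e$ distinct points of $C$ into an irreducible rational curve of degree $b$ form a family of dimension at most
$$\rho(g,r,d)+(r+1)b+r-3-(r-2)e.$$
In particular there are none if this number is negative.
\end{corollary}

By duality, a failure of (\ref{van}) gives a tensor of rank at most $r+1$ vanishing doubly on the diagonal of $C\times C$. We follow its order of vanishing along a chain of curves. This technique goes back to Eisenbud and Harris \cite{EH} and Welters \cite{We}; it was applied to such tensors in \cite{T1} and \cite{F1}, and the matching of leading terms at the nodes appears in \cite{T2}. As in \cite{F2}, the unassigned points can affect only part of the degenerate curve. Orders of vanishing alone give (\ref{van}) for $e\le5$. The new step is to bound the transcendence degree of the leading coefficients. They depend on at most $r-2$ parameters, and we show that, as long as the order does not improve, one parameter is used up for every two units of genus.

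\section{Relations on chains of curves}

Let $(Y,p,q)$ be a smooth two-pointed curve of genus $h$. For a line bundle $L$ we set $\Gamma(L):=H^0(Y-\{p,q\},L)$. A \emph{relation} for line bundles $L,M$ is a nonzero tensor $\ph=\sum s_i\otimes t_i\in\Gamma(L)\otimes\Gamma(M)$ vanishing to order two on the diagonal, that is, satisfying $\sum s_it_i=\sum s_i't_i=0$ in local trivializations. A relation has rank at least $3$, because the Wronskian of two independent sections is nonzero.

Expand $\ph=\sum\ph_{ab}z_1^az_2^b$ at $(p,p)$. Its \emph{order} $N=\ord_p\ph$ is the least value of $a+b$ that occurs, and its \emph{initial vector} is $c=(c_a)_{a\in\ZZ}$, where $c_a:=\ph_{a,N-a}$. In the same way we define $\ord_q\ph$ and the \emph{final vector} $c'$, but with the index reversed: $c'_a$ is the coefficient of the lowest order term containing $z_1^{-a}$. Both vectors are well defined up to scalars. They satisfy
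\begin{equation}\label{vec}
\sum c_a=\sum ac_a=0,\qquad\#\{a:c_a\ne0\}\le\operatorname{rk}\ph,
\end{equation}
the inequality because the nonzero $c_a$ form the diagonal of a triangular submatrix of $(\ph_{ab})$. A \emph{twist} replaces $(L,M)$ by $(L(A),M(-A))$ with $A$ supported on $\{p,q\}$. It preserves the orders and shifts the indices of $c$ and $c'$.

Every finite dimensional subspace of $\Gamma(L)$ has an \emph{adapted} basis, whose members have distinct orders at $p$ and distinct orders at $q$. When a tensor is written in adapted bases, its order at either point is the least order of a term. The \emph{defect} of a relation is
$$\delta(\ph):=\deg L+\deg M-2h-\ord_p\ph-\ord_q\ph.$$
We call $\ph$ \emph{tight of order $N$} if $L\otimes M\cong K_Y(p+q)$ and $\ord_p\ph=N=-\ord_q\ph$. Its defect is then zero.

Let $\cX\to\operatorname{Spec}\CC[[\varpi]]$ be a regular smoothing of a nodal chain $Y_1\cup\dots\cup Y_l$, in which $q_i\in Y_i$ is glued to $p_{i+1}\in Y_{i+1}$. Let $P,Q$ be sections through $p_1\in Y_1$ and $q_l\in Y_l$, and let $\cL,\cL'$ be line bundles on $\cX$.

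\begin{lemma}\label{limit}
A relation $\ph$ for $\cL,\cL'$ on the generic fibre induces relations $\ph_i$ on $(Y_i,p_i,q_i)$, of rank at most $\operatorname{rk}\ph$, with the following properties.
\begin{enumerate}
\item $\ord_{p_1}\ph_1\ge\ord_P\ph$. In case of equality the initial vector of $\ph_1$ is the limit of that of $\ph$. The same holds at $Q$.
\item $\ord_{q_i}\ph_i+\ord_{p_{i+1}}\ph_{i+1}\ge0$. In case of equality the final vector of $\ph_i$ is the initial vector of $\ph_{i+1}$.
\end{enumerate}
Hence $\sum\delta(\ph_i)\le\delta(\ph)$, with equality only if equality holds throughout.
\end{lemma}

\begin{proof}
Write $\ph\in V\otimes V'$ with $\dim V=\dim V'=\operatorname{rk}\ph$. The sections regular at the generic point of $Y_i$ form lattices $V_i,V'_i$, whose reductions embed in $\Gamma(\cL|_{Y_i})$ and $\Gamma(\cL'|_{Y_i})$. Scale $\ph$ to be primitive in $V_i\otimes V_i'$ and let $\ph_i$ be its reduction. Then (1) follows by reducing the expansion along $P$ modulo $\varpi$.

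At the node $q_i$ choose formal coordinates with $zw=\varpi$ and $Y_i=\{w=0\}$. With $\ph$ scaled for $Y_i$ we have
$$\ph=\sum\ph_{ab}(\varpi)z_1^az_2^b=\sum\varpi^{a+b}\ph_{ab}(\varpi)w_1^{-a}w_2^{-b},\qquad\ph_{ab}\in\CC[[\varpi]].$$
Set $N:=\ord_{q_i}\ph_i$. The terms surviving in $\ph_{i+1}$ are those for which $\operatorname{val}(\ph_{ab})+a+b$ takes its minimum $N_0$. They satisfy $a+b\le N_0\le N$, which gives the inequality. If one of them has $a+b=N$, then $N_0=N$, and the surviving terms with $a+b=N$ are exactly those with $\ph_{ab}(0)\ne0$.
\end{proof}

We write $\QQ(Y)$ for the field of moduli of $(Y,p,q)$, and $\QQ(c)$ for the field generated by the ratios of the entries of $c$. For a countable field $F\subset\CC$, the curve is \emph{generic over $F$} if its moduli point lies on no proper subvariety of $\cM_{h,2}$ defined over $F$. \emph{Generic} means generic over $\QQ$. Any two curves generic over $F$ are conjugate under $\Aut(\CC/F)$. So if one of them carries a relation with given rank and orders, or a tight one with a given initial vector defined over $F$, then all do. By constructibility so do all curves in a dense open subset of $\cM_{h,2}$. Any stable chain therefore has a smoothing whose generic fibre, after a base change, carries such a relation. Resolving the total space inserts rational curves at the nodes, and then Lemma \ref{limit} applies. We call this \emph{specializing to the chain}.

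\begin{lemma}\label{defect}
Every relation on a rational or generic two-pointed curve has $\delta(\ph)\ge0$. If the curve is rational and $\delta(\ph)=0$, then $c'_a=c_{a+\deg L}$.
\end{lemma}

\begin{proof}
For $h=0$ use the bases of monomials. For $h=1$, since $p-q$ is not torsion, an adapted basis contains at most one section with no zero outside $\{p,q\}$. If $\delta(\ph)<0$, every term of $\ph$ involves one of these two sections, so $\operatorname{rk}\ph\le2$, which is impossible. For $h\ge2$, specialize to a chain of generic elliptic curves.
\end{proof}

Suppose a tight relation of order $N$ is specialized to a chain of generic curves, with $\cL'=\omega_{\cX}(P+Q)\otimes\cL^{-1}$. By the two lemmas, \emph{every $\ph_i$ is tight of order $N$, and the final vector on each component of positive genus is a shift of the initial vector on the next one.}

\section{Tight relations on elliptic curves}

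In this section $E=\CC/(\ZZ+\ZZ\tau)$, $p=0$ and $q=u$. Let $\theta$ be the odd Jacobi theta function, and set $\zeta:=\theta'/\theta$ and $\xi:=\theta''/\theta$. Thus $\zeta$ is odd and $\xi$ is even. Put $X=e^{2\pi iz}$ and $\nu=e^{2\pi i\tau}$. For $|\nu X^{\pm1}|\le1/2$, the product formula and the heat equation give
\begin{equation}\label{tate}
\begin{aligned}
\zeta(z)&=\pi i\,\frac{X+1}{X-1}+O\bigl(|\nu|(|X|+|X|^{-1})\bigr),\\
\xi(z)&=\kappa(\tau)+8\pi^2\nu\,(X+X^{-1})+O\bigl(|\nu|^2(|X|^2+|X|^{-2})\bigr),
\end{aligned}
\end{equation}
with $\kappa$ independent of $z$. The pairs $(\tau,u)$ that are not generic over a countable field lie in countably many proper analytic subsets.

\begin{lemma}\label{theta}
Let $(m_j)_{j\in\ZZ}$ be a nonzero finitely supported sequence in a countable field $F$, with $\sum m_j=0$. Consider the curves $(E,p,q)$ generic over $F$.
\begin{enumerate}
\item If $\sum_{j\ne0}m_j\zeta(ju)=0$ for all of them, then $m_{-j}=m_j$ for all $j$.
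\item If $\sum m_j\xi(ju)=0$ for all of them, then $m_{-j}=-m_j$ for all $j$.
\item One cannot assign to each of them a nonempty set $\Lambda\subset E-\ZZ u$, compatibly with isomorphisms and with $\Aut(\CC/F)$, so that every $\lambda\in\Lambda$ satisfies
\begin{equation}\label{two}
\sum m_j\zeta(\lambda-ju)=\sum m_j\xi(\lambda-ju)=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) the identity holds for all $(\tau,u)$ by continuity. In (1), the largest $j>0$ with $m_j\ne m_{-j}$ would produce a pole at $u=1/j$. For (2), set $y:=e^{2\pi iu}$ and $m(y):=\sum m_jy^j$. The coefficient of $\nu$ gives $m(y)+m(y^{-1})=0$.

Suppose there is an assignment as in (3). The system (\ref{two}) depends only on the class of $\lambda$ in $E$, and its first equation shows that $\Lambda$ is finite. Fix $E$, and let $F'$ be the algebraic closure of $F(j(E))$. The point $\sum_{\lambda\in\Lambda}\lambda$ is rational over the field obtained from $F'$ by adjoining the coordinates of $q$. It is thus the value at $u$ of a morphism $E\to E$ defined over $F'$. This morphism commutes with $-1$, and $\operatorname{End}E=\ZZ$. Therefore
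\begin{equation}\label{trace}
2\sum_{\lambda\in\Lambda}\lambda=2\ell u\quad\text{in }E
\end{equation}
for some integer $\ell$. By conjugation the same $\ell$ works for all curves generic over $F$.

Now fix $u$ with $y$ transcendental over $F$, in such a way that $(\tau,u)$ is generic over $F$ for a sequence $\tau\to i\infty$. Represent $\lambda\in\Lambda$ by $x=e^{2\pi i\lambda}$ with $|\nu|^{1/2}\le|x|<|\nu|^{-1/2}$. By (\ref{tate}), the second equation in (\ref{two}), divided by $8\pi^2\nu$, reads
$$x\,m(y^{-1})+x^{-1}m(y)+O\bigl(|\nu|^{1/2}(|x|+|x|^{-1})\bigr)=0.$$
Here $m(y^{\pm1})\ne0$. So the solutions tend to the two roots $\pm x_0$ of $x^2=-m(y)/m(y^{-1})$, and by Hurwitz's theorem there is at most one near each root. Thus $\Lambda$ has one or two elements. By (\ref{trace}), $y^{-2\ell}\prod x^2$ is an integral power of $\nu$. It stays bounded away from $0$ and $\infty$, so it is eventually $1$. In either case $x_0^2=\pm y^b$ for some $b\in\ZZ$.

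After passing to a subsequence, some solution tends to $\varepsilon v^b$, where $v^2=y$ and $\varepsilon^4=1$. The equation $m(y)=-\varepsilon^2y^bm(y^{-1})$ gives $m_{b-j}=-\varepsilon^2m_j$. The first equation in (\ref{two}) becomes in the limit
$$\sum_{m_j\ne0}m_j\,\frac{\varepsilon v^{b-2j}+1}{\varepsilon v^{b-2j}-1}=0.$$
No denominator vanishes, since $\varepsilon=1$ and $b=2j$ force $m_j=0$. As $v$ is transcendental over $F$, this is an identity of rational functions. Choose $j$ with $m_j\ne0$ and $b-2j$ positive and minimal. In the expansion at $v=0$, the coefficient of $v^{b-2j}$ is $-2\varepsilon m_j+2\varepsilon^{-1}m_{b-j}=-4\varepsilon m_j\ne0$, a contradiction.
\end{proof}

We fix $N\ge1$ and set $n:=N+1$. We call a vector $c$ \emph{hollow} if there is an integer $j$ such that $c_j=0$ and $c_{j+a}=c_{j+n-a}$ for all $a$. This property is invariant under shifts.

\begin{proposition}\label{ell}
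Let $\ph$ be a tight relation of order $N\ge1$ on a generic curve $(E,p,q)$, with initial vector $c$ and final vector $c'$.
\begin{enumerate}
\item The field $\QQ(c')$ is algebraic over $\QQ(E)\QQ(c)$.
\item If $(E,p,q)$ is generic over $\QQ(c)$, then $c$ is hollow and $c'$ is not.
\end{enumerate}
\end{proposition}

\begin{proof}
After a twist at $q$ we have $L=\OO_E([-\lambda])$ for some $\lambda$. Set $\chi(z):=\theta(z)/\theta(z-u)$ and $w_a:=\lambda-au$. Then
$$S_a:=\chi^a\,\theta(z+w_a)\in\Gamma(L),\qquad T_b:=\chi^b\,\theta\bigl(z-\lambda-(b+1)u\bigr)\in\Gamma(M).$$
If $\lambda\notin\ZZ u$ in $E$, these have orders $(a,-a)$ and $(b,-b)$ at $(p,q)$ and form adapted bases. If $\lambda=ju$, then $S_j=S_{j+1}$ has orders $(j+1,-j)$ and $T_{-j-1}=T_{-j}$ has orders $(-j,j+1)$. We complete the adapted bases by sections $S_*,T_*$ of orders $(j,-j-1)$ and $(-j-1,j)$.

Every term of $\ph$ has orders at least $(N,-N)$. The only candidates involving $S_*$ or $T_*$ are $S_*\otimes T_{-j}$ and $S_j\otimes T_*$. These have orders $(0,0)$ and are excluded since $N\ne0$. In all cases we can therefore write $\ph=\sum\gamma_aS_a\otimes T_{N-a}$. With $A_a:=\theta(z+w_a)$ and $B_a:=\theta(z-w_{a-n})$, we have
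$$c_a=\gamma_aA_a(0)B_a(0),\qquad c'_a=\gamma_aA_a(u)B_a(u),$$
and the vanishing on the diagonal reads
$$\sum\gamma_aA_aB_a=0,\qquad\frac{\chi'}{\chi}\sum a\gamma_aA_aB_a+\sum\gamma_aA'_aB_a=0.$$
Since $\chi'/\chi$ has poles at $0$ and $u$, the sum $\sum a\gamma_aA_aB_a$ vanishes at both points. It is a section of $\OO_E([0]+[nu])$ and $n\ne1$, so it is zero. Differentiating, we obtain
\begin{equation}\label{three}
\sum\gamma_aA'_aB_a=\sum\gamma_aA_aB'_a=\sum\gamma_a(A''_aB_a-A_aB''_a)=0.
\end{equation}
Put $m_j:=c_j-c_{j+n}$. If $\lambda\notin\ZZ u$, evaluating (\ref{three}) at $z=0$ gives (\ref{two}).

Thus for given $(E,p,q)$ and $c$ there are only countably many possible $L$. Each carries at most one such $\ph$ up to scale, since a difference with cancelling initial terms would have negative defect. So $c'$ has a countable orbit under $\Aut(\CC/\QQ(E)\QQ(c))$, which proves (1).

For (2), apply Lemma \ref{theta}(3) with $F=\QQ(c)$ to the set of $\lambda\notin\ZZ u$ that carry a tight relation of order $N$ with initial vector $c$. This set must be empty. Hence $\lambda\in\ZZ u$, and after a twist $\lambda=0$. Then $c_0=c_n=0$ and $B_a=A_{n-a}$. As $\theta(0)=\theta''(0)=0$, the last equation in (\ref{three}) gives $\sum m_j\xi(ju)=0$. Conjugating $\ph$ shows that this holds for all curves generic over $F$, so $m_{-j}=-m_j$. Since $m(y)=(1-y^{-n})\sum c_ay^a$, this means that $c_a=c_{n-a}$. Thus $c$ is hollow.

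The first two equations in (\ref{three}), at $z=0$, now give
$$\gamma_0\,\theta'(0)\theta(nu)=-\sum_{a\ne0}c_a\zeta(au)=\gamma_n\,\theta'(0)\theta(nu).$$
So $\gamma_a=\gamma_{n-a}$ and $c'_a=c'_{n-a}$ for all $a$. A nonzero finitely supported sequence has at most one centre of symmetry. If $c'$ were hollow, we would therefore have $c'_0=0$, that is, $\gamma_0=0$. The same would hold for all conjugates of $\ph$, and Lemma \ref{theta}(1) would make $c$ symmetric about $0$ as well as about $n/2$. This is impossible.
\end{proof}

\section{Tight relations of order zero}

For $N=0$ the vector can pass unchanged through any number of elliptic curves, and we need curves of genus two. In this section $\ph=\sum s_i\otimes t_i$ is tight of order zero on $(Y,p,q)$. We regard the $t_i$ as elements of $\Gamma(K_Y\otimes L^{-1})$, so that both orders become $-1$. In trivializations whose product is $dz$, we normalize the vectors so that the leading terms are $\sum c_az_1^az_2^{-a-1}$ at $p$ and $-\sum c'_az_1^{-a}z_2^{a-1}$ at $q$.

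\begin{lemma}\label{perm}
The nonzero entries of $c'$ are a permutation of those of $c$.
\end{lemma}

\begin{proof}
Consider the finite rank operator
$$\Phi(s):=\sum s_i\Res_p(st_i)=-\sum s_i\Res_q(st_i)$$
on $\Gamma(L)$. It preserves the filtration by order at $p$ and acts on the graded piece of order $a$ by $c_a$. It also preserves the filtration by order at $q$ and acts on the piece of order $-a$ by $c'_a$. Both lists therefore give the nonzero eigenvalues of $\Phi$, with multiplicity.
\end{proof}

We twist so that $\deg L=h-1$, and set $L_j:=L(-jp+jq)$ and $m_j:=c_{j-1}-c_j$. Let $\omega=(\omega_1,\dots,\omega_h)$ be a normalized basis of differentials, $\Theta$ a theta function with half-integer characteristic, and $\mathsf E$ the prime form. Put $u:=\int_p^q\omega$ and $\chi:=\mathsf E(\cdot,p)/\mathsf E(\cdot,q)$. We use the standard description of the Szeg\H{o} kernel \cite[Chapter II]{Fay}. The bundle $L$ corresponds to a vector $\lambda\in\CC^h$ such that, with $w_j:=\lambda-ju$, one has $h^0(L_j)>0$ exactly when $\Theta(w_j)=0$, and
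$$\mathcal K_j(x,y):=\Bigl(\frac{\chi(x)}{\chi(y)}\Bigr)^j\,\frac{\Theta\bigl(w_j+\int_y^x\omega\bigr)}{\mathsf E(x,y)}$$
is a section of $L_j\boxtimes(K_Y\otimes L_j^{-1})$ with at most a simple pole on the diagonal, of residue $\Theta(w_j)$. It is nonzero if $h^0(L_j)\le1$. We view all the $\mathcal K_j$ as meromorphic sections of $L\boxtimes(K_Y\otimes L^{-1})$.

\begin{lemma}\label{szego}
Assume that $h=1$, or that $h=2$ and $p+q\notin|K_Y|$. Assume also that $h^0(L_j)=0$ for all $j\ne0$. Then $c'_{a+1}=c_a$ for all $a$, and there are numbers $\gamma_j$ with $\gamma_j\Theta(w_j)=m_j$ such that
\begin{equation}\label{crit}
\sum_j\gamma_j\,\partial\Theta(w_j)=0
\end{equation}
for every partial derivative $\partial$ of order one or two.
\end{lemma}

\begin{proof}
If $h^0(L_a)=h^0(L_{a+1})=0$, then $H^0(L_a(q))$ is spanned by a section of orders $(a,-a-1)$. It is an eigenvector of $\Phi$, so $c'_{a+1}=c_a$. This covers all $a$ unless $h^0(L)>0$. In that case $H^0(L)$ is spanned by a section of orders $(0,0)$, so $c'_0=c_0$. Applying (\ref{vec}) to $c$ and $c'$ gives first $c'_1=c_{-1}$ and then $c_0=c_{-1}$. This proves the first claim, and shows that $m_j=0$ whenever $\Theta(w_j)=0$.

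Set $\gamma_j:=m_j/\Theta(w_j)$ when $\Theta(w_j)\ne0$, and let $\psi:=\ph-\sum\gamma_j\mathcal K_j$, summed over these $j$. Since $\sum m_j=0$, there is no pole on the diagonal, so $\psi\in\Gamma(L)\otimes\Gamma(K_Y\otimes L^{-1})$. Its order at $q$ is at least $-1$. Its order at $p$ is at least $0$, because
$$\sum m_j\frac{(z_1/z_2)^j}{z_1-z_2}=\sum c_az_1^az_2^{-a-1}.$$
Let $s\otimes t$ be a term of $\psi$ in adapted bases. By the residue theorem the differential $st$ is holomorphic. If $s$ has orders $(a,-b)$, then $s\in H^0(L_j)$ for $b\le j\le a$, and $t\in H^0(K_Y\otimes L_j^{-1})$ for $a\le j\le b$. This forces $a=b=0$. So $\psi$ lies in $H^0(L)\otimes H^0(K_Y\otimes L^{-1})$, which is zero or spanned by $\mathcal K_0$. Thus $\ph=\sum_j\gamma_j\mathcal K_j$, with $\gamma_j\Theta(w_j)=m_j$ for all $j$.

Define $G(\alpha,z):=\sum\gamma_je^{j\alpha}\Theta(w_j+z)$ on $\CC\times\CC^h$, and let $\Omega:=(d\log\chi,\omega)$, a basis of $H^0(K_Y(p+q))$. Then $G(\int_y^x\Omega)=\mathsf E(x,y)\ph(x,y)$ vanishes to order three on the diagonal. Hence the differential of $G$ at $0$ is zero, and its Hessian at $0$ is a quadric containing the image of $Y$ under $|K_Y(p+q)|$. This image is $\PP^1$ if $h=1$ and a plane quartic if $h=2$. So the Hessian is zero too.
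\end{proof}

\begin{lemma}\label{zero1}
Suppose that $h=1$ and that $(Y,p,q)$ is generic over $\QQ(c)$. Then $c'_{a+1}=c_a$ for all $a$, the sequence $(m_j)$ is antisymmetric about an integer $j_0$, and $L_{j_0}\cong\OO_Y$.
\end{lemma}

\begin{proof}
At most one $L_j$ is trivial, so after a twist Lemma \ref{szego} applies, with $\Theta=\theta$. If none is trivial, then (\ref{crit}) is the system (\ref{two}), and Lemma \ref{theta}(3) excludes this as before. So we may take $\lambda=0$. Then $m_0=0$, and (\ref{crit}) gives $\sum m_j\xi(ju)=0$. We conclude by Lemma \ref{theta}(2).
\end{proof}

\begin{proposition}\label{zero2}
A two-pointed curve of genus two that is generic over $\QQ(c)$ carries no tight relation of order zero with initial vector $c$.
\end{proposition}

\begin{proof}
Suppose it does. Keeping $c$ fixed, specialize in an algebraic family to a chain $E_1\cup E_2$ of elliptic curves, each generic over $\QQ(c)$. By Lemma \ref{zero1} applied to $E_1$, after a twist we may assume that $m_{-j}=-m_j$ and $\deg L=1$. Extend $L$ to $\cL$ with degree $1$ on $E_2$ and degree $0$ on all other components. Lemma \ref{zero1} shows that $\cL|_{E_1}$ is trivial and that the final vector on $E_1$ is $(c_{a-1})_a$. By Lemmas \ref{limit} and \ref{defect}, the initial vector on $E_2$ with respect to $\cL|_{E_2}(-p_2)$ is then $c$. So this bundle is trivial as well.

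Choose the characteristic so that $\Theta$ tends to the product $\theta_1(z_1)\theta_2(z_2)$ of the odd theta functions of $E_1$ and $E_2$. The limiting theta divisor is $E_1\cup E_2$. Its singular point $z=0$ corresponds to the bundles that restrict on both components to multiples of the node. Hence we may take $\lambda\to0$, while $u\to(u_1,u_2)$. For $j\ne0$ we get $\Theta(w_j)\to\theta_1(ju_1)\theta_2(ju_2)\ne0$. So Lemma \ref{szego} applies to all but countably many nearby fibres, and the $\gamma_j$ with $j\ne0$ converge.

Since $\partial_1\partial_2\Theta(\lambda)\to\theta_1'(0)\theta_2'(0)\ne0$, equation (\ref{crit}) for $\partial=\partial_1\partial_2$ shows that $\gamma_0$ stays bounded. Since $\partial_1\Theta(\lambda)\to0$, the equation for $\partial=\partial_1$ gives in the limit $\sum_{j\ne0}m_j\zeta(ju_1)=0$ on $E_1$. But $E_1$ was an arbitrary curve generic over $\QQ(c)$, so $m_{-j}=m_j$ by Lemma \ref{theta}(1). Thus $m=0$ and $c=0$, a contradiction.
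\end{proof}

\section{The vanishing theorem for the normal sheaf}

We now combine the results of the last two sections.

\begin{proposition}\label{notight}
For $k\ge3$, a generic two-pointed curve of genus $h\ge2k-4$ carries no tight relation of rank at most $k$.
\end{proposition}

\begin{proof}
Suppose there is one, of order $N$. Exchanging $p$ and $q$ if necessary, we assume $N\ge0$. We specialize to a chain of curves $Y_1,Y_2,\dots$ whose moduli, taken together, are algebraically independent. If $N\ge1$ we take $h$ elliptic curves. If $N=0$ we take $k-2$ curves of genus two followed by $h-2k+4$ elliptic curves. Let $c^i$ be the initial vector on $Y_i$, so that $c^{i+1}$ is, up to a shift, the final one. Set
$$F_i:=\QQ(Y_1)\cdots\QQ(Y_{i-1}),\qquad d_i:=\trdeg F_i(c^i)/F_i.$$
By (\ref{vec}) we have $d_1\le k-3$. Proposition \ref{ell}(1) and Lemma \ref{perm} give
$$d_{i+1}\le\trdeg F_{i+1}(c^i)/F_{i+1}\le d_i.$$
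If $d_{i+1}=d_i$, additivity of transcendence degree shows that $Y_i$ is generic over $F_i(c^i)$, hence over $\QQ(c^i)$.

For $N\ge1$ this cannot happen for two consecutive indices, by Proposition \ref{ell}(2). So the sequence $d_i$ drops at least $\lfloor h/2\rfloor\ge k-2$ times. For $N=0$ it drops at each of the $k-2$ curves of genus two, by Proposition \ref{zero2}. Both statements contradict $d_1\le k-3$.
\end{proof}

\begin{theorem}\label{petri}
Let $C$ be a general curve of genus $g$, let $L$ be any line bundle and $D$ any effective divisor of degree $e$. Suppose that a nonzero tensor $\ph\in H^0(L)\otimes H^0(K_C(D)\otimes L^{-1})$ of rank $k$ vanishes to order two on the diagonal. Then $e\ge6$ and $g<(2k-4)(2e-5)$.
\end{theorem}

\begin{proof}
We have $k\ge3$ and $0\le\deg L\le2g-2+e$, so only finitely many triples $(e,k,\deg L)$ can violate the conclusion. We may therefore fix one triple and assume that such data exist on a dense open subset of $\cM_g$. Choose two further points $p,q$, and view $\ph$ as a relation for $L$ and $M:=K_C(D+p+q)\otimes L^{-1}$. Its order at each point is at least $3$: the double vanishing contributes $2$ and the twist of $M$ contributes $1$. Hence
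$$\delta(\ph)\le e-6,$$
and Lemma \ref{defect} gives $e\ge6$.

Suppose that $g\ge(2k-4)(2e-5)$. Specialize $(L,D,\ph)$ to a chain of $2e-5$ generic two-pointed curves, each of genus at least $2k-4$. Let $\mathcal D$ be the closure of $D$ in $\cX$ and take $\cL':=\omega_{\cX}(\mathcal D+P+Q)\otimes\cL^{-1}$. At most $e$ components meet $\mathcal D$. By Lemmas \ref{limit} and \ref{defect}, at most $e-6$ components have $\delta(\ph_i)>0$. On one of the $2e-5$ curves the relation $\ph_i$ is therefore tight, contradicting Proposition \ref{notight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be given by $V\subset H^0(L)$ and put $M:=K_C(D)\otimes L^{-1}$. By Serre duality and the Euler sequence,
\begin{equation}\label{dual}
H^1\bigl(N_f(-D)\bigr)^\vee=\Bigl\{\sum s_i\otimes t_i\in V\otimes H^0(M):\ \sum s_it_i=\sum s_i't_i=0\Bigr\}.
\end{equation}
Suppose this space contains a nonzero tensor, of rank $k\le r+1$. Theorem \ref{petri} gives $g<(2r-2)(2e-5)$, so $e$ exceeds the first bound in (\ref{range}).

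Next, $\chi(L)+\chi(M)=e$, so one of the two bundles has $h^0\ge k$ and $h^1\ge k-e/2$. The Brill--Noether theorem and Theorem \ref{petri} give $k(k-e/2)\le g<4ke$. Hence $k<9e/2$ and $g<18e^2$, so $e$ exceeds the second bound as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Choose $L$ with $L^{2}\cong K_C(D)$. Then $h^0(L)\ge e/2\ge r+1$. The cone of tensors of rank at most $r+1$ in $\operatorname{Sym}^2H^0(L)$ has dimension at least
$$\frac{(r+1)e}2-\binom{r+1}2\ge g+e>h^0(K_C(D)).$$
It therefore contains a nonzero $\ph$ vanishing on the diagonal. Being symmetric, $\ph$ vanishes there to order two. Choose $V\subset H^0(L)$ of dimension $r+1$ with $\ph\in V\otimes V$, and let $f$ be the map it defines. Removing the base points of $V$ only enlarges $M$, so $\ph$ lies in the space (\ref{dual}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{interp}]
By Theorem \ref{main} we may assume that $g<4(r-1)e$. Then
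$$20e\le e_{\max}=\frac{r+1}{r-1}(d-g+1)+\frac{4(g-1)}{r-1}<\frac{r+1}{r-1}(d-g+1)+16e.$$
Since $r\ge3$, this gives $2e\le d-g$.

If $d\ge g+r$, then $L=f^*\OO(1)$ is general in $\operatorname{Pic}^d(C)$. The bundles $K_C(D-D')$ of degree $d$, with $D,D'$ effective and $\deg D=e$, depend on at most $2g-2-d+2e<g$ parameters. So $H^1(L(-D))=0$ for all $D$, and $N_f(-D)$ is a quotient of $L(-D)^{\oplus(r+1)}$.

If $d<g+r$, then $2e\le r$. We use \cite[Corollary 0.3]{F2} in a case first proved by Coppens and Martens: for $2e\le r+1$, every effective divisor of degree $e$ imposes independent conditions on a general $\mathfrak g^r_d$ of a general curve. By the Euler sequence $H^0(N_f)\to H^0(N_f|_D)$ is then surjective, so $H^1(N_f(-D))=H^1(N_f)=0$.
\end{proof}

\section{Conditions at unassigned points}

It remains to translate the vanishing theorem into a statement about multijets.

\begin{proof}[Proof of Theorem \ref{thom}]
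Let $B$ be a variety, \'etale over a dense open substack of $\cM_g$ on which Theorem \ref{main} holds. Let $H\to B$ be the scheme of pairs $(C,f)$ with $f$ nondegenerate of degree $d$. Its tangent space at $(C,f)$ is $H^0(N_f)$ and obstructions lie in $H^1(N_f)=0$ (see \cite[Section 3.4]{S}). So $H$ is smooth of pure dimension
$$\chi(N_f)=3g-3+\rho(g,r,d)+r(r+2).$$
The scheme $H'$ of triples $(C,f,\iota)$ is smooth over $H$ of relative dimension $e$. We claim that
$$\operatorname{ev}:H'\longrightarrow\Mor(Z,\PP^r),\qquad(C,f,\iota)\mapsto f\circ\iota,$$
is smooth at every point. Put $D:=\iota(Z)$. The tangent space of the target is $H^0(f^*T_{\PP^r}|_D)$, and varying $\iota$ alone produces the image of $H^0(T_C|_D)$. Modulo this image, the differential of $\operatorname{ev}$ is the restriction map $H^0(N_f)\to H^0(N_f\otimes\OO_D)$. The kernel of $N_f\to N_f\otimes\OO_D$ is a quotient of $N_f(-D)$, so the restriction map is surjective by Theorem \ref{main}. This proves the claim.

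It follows that $\operatorname{ev}^{-1}(W)$ is empty or of pure dimension $\dim H+\mu$, and that it is smooth if $W$ is. Taking general fibres over $B$ and over $H$, and using generic smoothness, we obtain (1) and (2). Statement (3) follows from (1), because $PGL_{r+1}$ acts freely on the fibres of $\Sigma_W(C)\to G^r_d(C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rat}]
Take $Z$ reduced, and let $W\subset(\PP^r)^e$ be the closure of the set of $e$-tuples lying on an irreducible rational curve of degree $b$. It is irreducible, invariant under $PGL_{r+1}$, and of dimension at most $(r+1)b+r-3+e$. Hence $\mu\le(r+1)b+r-3-(r-2)e$, and we apply Theorem \ref{thom}(3).
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[CL]{CL} A. Cela and C. Lian, \emph{Brill--Noether existence with secants}, arXiv:2609.26713.

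\bibitem[CLV]{CLV} I. Coskun, E. Larson and I. Vogt, \emph{Stability of normal bundles of space curves}, Algebra Number Theory 16 (2022).

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{A simpler proof of the Gieseker--Petri theorem on special divisors}, Invent. Math. 74 (1983).

\bibitem[F1]{F1} G. Farkas, \emph{Gaussian maps, Gieseker--Petri loci and large theta-characteristics}, J. Reine Angew. Math. 581 (2005).

\bibitem[F2]{F2} G. Farkas, \emph{Higher ramification and varieties of secant divisors on the generic curve}, J. London Math. Soc. 78 (2008).

\bibitem[Fay]{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[La]{La} E. Larson, \emph{The generality of a section of a curve}, arXiv:1605.06185.

\bibitem[LV]{LV} E. Larson and I. Vogt, \emph{Interpolation for Brill--Noether curves}, Forum Math. Pi 11 (2023).

\bibitem[Ma]{Ma} J. Mather, \emph{Stability of $C^\infty$ mappings V: transversality}, Adv. Math. 4 (1970).

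\bibitem[S]{S} E. Sernesi, \emph{Deformations of algebraic schemes}, Springer, 2006.

\bibitem[T1]{T1} M. Teixidor i Bigas, \emph{Injectivity of the symmetric map for line bundles}, Manuscripta Math. 112 (2003).

\bibitem[T2]{T2} M. Teixidor i Bigas, \emph{Petri map for rank two bundles with canonical determinant}, Compos. Math. 144 (2008).

\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Generic space curves, geometry and numerology}, J. Singul. 2 (2010).

\bibitem[We]{We} G. Welters, \emph{A theorem of Gieseker--Petri type for Prym varieties}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\end{thebibliography}

\end{document}
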